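\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hofib}{hofib}

\begin{document}
\title{A Short Proof of the Artin-Rees Theorem in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ov X \to X$ be the normalization of a variety and let $Y$ be a
conducting subscheme. We give a short proof of Krishna's theorem that
$K_i(X,\ov X,nY) \to K_i(X,\ov X,Y)$ vanishes for large $n$. On an affine
open set, we factor this map through a relative $K$-group of an explicit
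dg algebra, and that group is zero for reasons of connectivity.

The proof works in every characteristic and does not need $\ov X$ to be
smooth. It also gives a constant $c$, independent of $n$, such that
$K_i(X,\ov X,(n+c)Y) \to K_i(X,\ov X,nY)$ is zero.
\end{abstract}

\maketitle

\section{Introduction}
Excision fails in algebraic $K$-theory, and this failure is the main obstacle
when one compares the $K$-groups of a singular variety with those of its
normalization. Krishna \cite{Kr} showed that the obstruction dies after
thickening the conductor. He deduced a formula for the Chow group of zero
cycles on varieties with isolated Cohen-Macaulay singularities, and the
Cohen-Macaulay case of a conjecture of Srinivas on affine cones. The purpose
of this paper is to derive the vanishing theorem behind these applications
directly from the foundational properties of $K$-theory.

We fix a field $k$ of any characteristic, and $K$ will always denote
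non-connective $K$-theory. Let $X$ be a separated noetherian $k$-scheme and
let $f : \ov X \to X$ be a finite morphism for which
$\sO_X \to f_*\sO_{\ov X}$ is injective. The normalization of a reduced
separated $k$-scheme of finite type is an example. A closed subscheme
$Y \subset X$ is {\sl conducting} if its ideal sheaf $\sI$ is also an ideal
of $f_*\sO_{\ov X}$. We write $nY$ for the conducting subscheme with ideal
$\sI^n$. Put
\[
\begin{aligned}
K(X,Y) &= \hofib\left(K(X) \to K(Y)\right), \\
K(X,\ov X,Y) &= \hofib\left(K(X,Y) \to K(\ov X, Y\times_X \ov X)\right).
\end{aligned}
\]
The {\sl double relative} $K$-groups $K_i(X,\ov X,Y)$ are the homotopy groups
of the second spectrum. Likewise, a {\sl conducting ideal} for an inclusion
$A \subset B$ of $k$-algebras is an ideal $J$ of $B$ contained in $A$, and
$K(A,B,J)$ is the homotopy fiber of $K(A,J) \to K(B,J)$.

The situation in low degrees is classical. The groups $K_i(A,B,J)$ vanish for
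$i \le 0$ by \cite{Bass}. For commutative rings, the formula
$K_1(A,B,J) \cong \Omega^1_{B/A} \otimes_B J/J^2$ of \cite{GW} shows that
$K_1(A,B,J^2) \to K_1(A,B,J)$ is zero. We prove the following in all degrees.

\begin{thm}\label{thm:main}
Let $f : \ov X \to X$ be as above, let $Y$ be a conducting subscheme and let
$i \in \Z$. There is an integer $c \ge 0$ such that
\[
K_i(X,\ov X,(n+c)Y) \to K_i(X,\ov X,nY)
\]
is zero for every $n \ge 1$. In particular,
$K_i(X,\ov X,nY) \to K_i(X,\ov X,Y)$ is zero for all $n > c$.
\end{thm}

Krishna's theorem (\cite{Kr}, Theorem~1.1) is the last assertion, for a
quasi-projective variety in characteristic zero whose normalization $\ov X$
is smooth. We deduce Theorem~\ref{thm:main} from a statement about a finite
chain of ideals.

\begin{thm}\label{thm:chain}
Let $A \subset B$ be an inclusion of $k$-algebras, let $m \ge 0$, and let
$J_1 \subset \cdots \subset J_{m+1}$ be conducting ideals such that
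\begin{equation}\label{eqn:hyp}
\Tor^A_p(B,A/J_p) \to \Tor^A_p(B,A/J_{p+1})
\quad \text{is zero for } 1 \le p \le m.
\end{equation}
Then $K_i(A,B,J_1) \to K_i(A,B,J_{m+1})$ is zero for all $i \le m$.
\end{thm}

For conducting divisors, this extends the classical statement about $K_1$
with an explicit exponent.

\begin{cor}\label{cor:divisor}
Let $A \subset B$ be a finite extension of commutative $k$-algebras and let
$I$ be a conducting ideal which is invertible as a $B$-module. Then
$K_i(A,B,I^{n+i}) \to K_i(A,B,I^n)$ is zero for all $i \ge 0$ and $n \ge 1$.
\end{cor}

Several proofs of Krishna's theorem are known. The original one passes to
cyclic homology by a theorem of Corti\~nas \cite{Cor}, and then makes a long
study of Andr\'e-Quillen homology. Morrow (\cite{Mor}, Corollary~0.4) proved
that the double relative groups of the powers of an ideal are pro-zero for
all commutative noetherian rings, so the removal of Krishna's hypotheses is
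not new. His proof rests on the pro version, due to Geisser and Hesselholt
\cite{GH}, of Suslin's excision theorem. Kerz, Strunk and Tamme
(\cite{KST}, Theorem~4.11) gave another proof, for simplicial commutative
rings.

The simplest earlier proof known to us, and the closest to ours, is that of
Land and Tamme (\cite{LT}, Main Theorem and Corollary~2.33). They embed the
perfect $A$-modules in a lax pullback of stable $\infty$-categories and
obtain from the quotient a ring spectrum which measures the failure of
excision. They then identify its underlying spectrum with
$A/J \otimes^L_A B$. Finally, they pass from the pro-vanishing of Tor groups
to $K$-theory by working with weak equivalences of pro-systems of ring
spectra.

We take from \cite{LT} the idea of measuring the failure of excision by a
derived ring that comes from a quotient category. Our
Proposition~\ref{prop:double} is a concrete form of their Main Theorem for
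the squares at hand, and we prove it from scratch. There are two
simplifications.

First, a $2 \times 2$ matrix ring replaces the lax pullback. The derived ring
is then the bar complex
\[
C(J) = \left(\cdots \to B \otimes A \otimes J \to B \otimes J \to B\right)
\]
with the concatenation product. Its homology can be read off at once, and
inclusions of ideals give actual inclusions of dg algebras.

Second, these inclusions let us dispense with the homotopy theory of
pro-objects. Under \eqref{eqn:hyp}, a one-line formula gives a dg algebra $D$
between $C(J_1)$ and $C(J_{m+1})$ without homology in degrees $1,\dots,m$.
The map in Theorem~\ref{thm:chain} then factors through a zero group. To our
knowledge this step is new, as are the bounds that it gives.

From $K$-theory, the affine argument needs only the localization theorem,
applied to Drinfeld's dg quotient, and Waldhausen's connectivity estimate.
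These two theorems are used in \cite{LT} as well. We assume no result on
excision, not even in low degrees.

The paper is arranged as follows. Section~2 states these two general
theorems. In Section~3, which is elementary algebra, we study $C(J)$ and
construct $D$. In Section~4 we relate $C(J)$ to double relative $K$-theory
and prove the results stated above.

\section{$K$-theory of DG Algebras}
This section collects the standard facts that we need. All dg algebras and dg
categories are unital and $k$-linear, their differentials have degree $-1$,
and $\otimes$ means $\otimes_k$.

The non-connective $K$-theory of perfect modules is a functor from small dg
categories to spectra. It extends the $K$-theory of rings and is invariant
under derived Morita equivalence (\cite{Sch1}; see also \cite{Sch2},
Section~3.2). Thus a quasi-isomorphism of dg algebras induces an equivalence
on $K$-theory. So does the inclusion of a full subcategory, provided that in
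the homotopy category each omitted object is zero or is isomorphic to a
retained one.

We write a $k$-linear category with two objects $1$ and $2$ as a matrix
\[
\Lambda = \begin{pmatrix} R & M \\ N & S \end{pmatrix}.
\]
The $(a,b)$ entry is the space of morphisms from $b$ to $a$, and composition
is matrix multiplication. Drinfeld's quotient of $\Lambda$ by the object $1$
(\cite{Dr}, 3.1) is the dg category $\Lambda\langle\epsilon\rangle$ obtained
by freely adjoining an endomorphism $\epsilon$ of that object, of degree one,
with $d\epsilon = 1_R$. Let $Q(\Lambda)$ be the endomorphism algebra of the
object $2$ in $\Lambda\langle\epsilon\rangle$ ({\sl cf.} \cite{BCL},
Section~9). Writing $x_0 \otimes \cdots \otimes x_p$ for the word
$x_0 \epsilon x_1 \cdots \epsilon x_p$, we have
\[
Q(\Lambda)_0 = S, \qquad
Q(\Lambda)_p = N \otimes R^{\otimes (p-1)} \otimes M \quad (p \ge 1),
\]
with product and differential
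\begin{equation}\label{eqn:bar}
\begin{aligned}
(x_0 \otimes \cdots \otimes x_p)(y_0 \otimes \cdots \otimes y_q)
 &= x_0 \otimes \cdots \otimes x_p y_0 \otimes \cdots \otimes y_q, \\
d(x_0 \otimes \cdots \otimes x_p)
 &= \sum_{j=0}^{p-1} (-1)^j\,
 x_0 \otimes \cdots \otimes x_j x_{j+1} \otimes \cdots \otimes x_p.
\end{aligned}
\end{equation}
Exchanging the two objects gives a dg algebra $Q'(\Lambda)$ with
$Q'(\Lambda)_0 = R$ and
$Q'(\Lambda)_p = M \otimes S^{\otimes (p-1)} \otimes N$ for $p \ge 1$.

\begin{thm}[Localization]\label{thm:loc}
The inclusions of the two objects give homotopy fiber sequences
\[
K(R) \to K(\Lambda) \to K(Q(\Lambda)), \qquad
K(S) \to K(\Lambda) \to K(Q'(\Lambda)),
\]
which are natural for $k$-linear functors that are the identity on objects.
\end{thm}
\begin{proof}
By symmetry we treat only the first. Since $k$ is a field, \cite{Dr}
(Theorem~3.4) says that the triangulated category generated by
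$\Lambda\langle\epsilon\rangle$ is the Verdier quotient of the one generated
by $\Lambda$ by the one generated by the object $1$. The localization theorem
(\cite{Sch1}; \cite{Sch2}, Section~3.2) says that $K$ takes any such sequence
of dg categories to a fiber sequence, here
$K(R) \to K(\Lambda) \to K(\Lambda\langle\epsilon\rangle)$. The null-homotopy
is natural: the composite factors through the full subcategory of
$\Lambda\langle\epsilon\rangle$ on the object $1$, and this object is zero in
the homotopy category. For the same reason,
$K(Q(\Lambda)) \to K(\Lambda\langle\epsilon\rangle)$ is an equivalence.
\end{proof}

For a dg algebra $C$ concentrated in degrees $\ge 0$, put
\[
F(C) = \hofib\left(K(C) \to K(H_0(C))\right).
\]
This is a functor of $C$.

\begin{thm}[Connectivity]\label{thm:conn}
Let $m \ge 0$. If $H_p(C) = 0$ for $1 \le p \le m$, then $\pi_j F(C) = 0$ for
all $j \le m+1$.
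\end{thm}

This is Waldhausen's estimate that $K$-theory raises the connectivity of a
map by one (\cite{Wal}, Proposition~1.1), applied to the $(m+1)$-connected
map $C \to H_0(C)$. In degrees $j \le 0$ one uses the isomorphism
$K_j(C) \cong K_j(H_0(C))$ (\cite{BGT}, Theorem~9.53).

\section{Artin-Rees Theorem for the Bar Complex}
Let $A \subset B$ be an inclusion of $k$-algebras. In this section we attach
a dg algebra to each conducting ideal and compare these algebras along a
chain of ideals. For a conducting ideal $J$, put
\[
\Lambda_J = \begin{pmatrix} A & J \\ B & B \end{pmatrix},
\qquad C(J) = Q(\Lambda_J).
\]
All compositions in $\Lambda_J$ are given by multiplication in $B$. This
makes sense because $JB \subset J \subset A$. Matrix rings of this shape were
used by Burban and Drozd \cite{BD} to study singular curves, and the
$K$-theory of such Morita context rings is studied in \cite{CX}.

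Thus $C(J)_0 = B$ and $C(J)_p = B \otimes A^{\otimes (p-1)} \otimes J$ for
$p \ge 1$, with the operations \eqref{eqn:bar}. As the tensor products are
taken over a field, $J \subset J'$ implies that $C(J)$ is a dg subalgebra of
$C(J')$.

\begin{lem}\label{lem:homology}
There are isomorphisms $H_p(C(J)) \cong \Tor^A_p(B,A/J)$, natural in $J$. In
particular, $H_0(C(J)) = B/J$.
\end{lem}
\begin{proof}
The bar resolution of the left $A$-module $J$, followed by the inclusion
$J \subset A$, is a free resolution
$\cdots \to A \otimes A \otimes J \to A \otimes J \to A$ of $A/J$. Applying
$B \otimes_A -$ to it gives the complex $C(J)$.
\end{proof}

The next lemma is due to Andr\'e (\cite{An}, Lemma~X.11). We include the
usual proof ({\sl cf.} \cite{Mor}, Lemma~2.1).

\begin{lem}\label{lem:AR}
Assume that $A$ is commutative and noetherian and that $B$ is a finite
$A$-module. Let $I$ be an ideal of $A$ and let $p \ge 1$. There is an integer
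$c_p \ge 0$ such that $\Tor^A_p(B,A/I^{n+c_p}) \to \Tor^A_p(B,A/I^n)$ is zero
for all $n \ge 1$.
\end{lem}
\begin{proof}
Let $P_*$ be a resolution of $B$ by finite free $A$-modules. The classical
Artin-Rees lemma gives $c_p$ such that
$d(P_p) \cap I^{n+c_p}P_{p-1} \subset I^n d(P_p)$ for all $n$. A class in
$\Tor^A_p(B,A/I^{n+c_p})$ is represented by some $x \in P_p$ with
$dx \in I^{n+c_p}P_{p-1}$. Hence $dx = dy$ with $y \in I^nP_p$. The cycle
$x-y$ is a boundary since $p \ge 1$, so $x$ is a boundary modulo $I^nP_p$.
\end{proof}

We now come to the key step. The formula for $D$ below is an instance of
Deligne's d\'ecalage of a filtered complex (\cite{De}, 1.3.3). What matters
here is that it produces a subalgebra.

\begin{prop}\label{prop:D}
Let $J_1 \subset \cdots \subset J_{m+1}$ be conducting ideals satisfying
\eqref{eqn:hyp}. There is a dg subalgebra $D$ with
\[
C(J_1) \subset D \subset C(J_{m+1})
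\]
such that $H_p(D) = 0$ for $1 \le p \le m$.
\end{prop}
\begin{proof}
Extend the chain by $J_0 = J_1$ and $J_p = J_{m+1}$ for $p > m+1$. Define
$D_0 = B$ and
\[
D_p = \left\{x \in C(J_p)_p \ : \ dx \in C(J_{p-1})\right\}
\qquad (p \ge 1).
\]
Since $d^2 = 0$, this is a subcomplex of $C(J_{m+1})$. It contains $C(J_1)$
because every $J_p$ contains $J_1$.

Let $x \in D_p$ and $y \in D_q$ with $p+q \ge 1$. Both lie in the algebra
$C(J_{p+q})$, and so does $xy$. Consider
$d(xy) = (dx)y + (-1)^p x(dy)$. If $p = 0$, the first term is zero. If
$p \ge 1$, its factors $dx \in C(J_{p-1})$ and $y \in C(J_q)$ both lie in the
algebra $C(J_{p+q-1})$. The second term is treated in the same way. Hence
$xy \in D_{p+q}$, and $D$ is a subalgebra.

Finally, let $z \in D_p$ be a cycle with $1 \le p \le m$. It is a cycle of
$C(J_p)$. By \eqref{eqn:hyp} and Lemma~\ref{lem:homology}, we have $z = dw$
for some $w \in C(J_{p+1})_{p+1}$. Since $dw = z$ lies in $C(J_p)$, the
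element $w$ belongs to $D_{p+1}$.
\end{proof}

\section{Bar Complex to Double Relative $K$-theory}
We keep the notation of the previous section. It remains to express the
double relative $K$-groups through $C(J)$. We do this by killing each of the
two objects of $\Lambda_J$ in turn.

\begin{prop}\label{prop:double}
For every conducting ideal $J$ and every $i \in \Z$, there is an isomorphism
\[
K_i(A,B,J) \cong \pi_{i+1}F(C(J)),
\]
natural for inclusions of conducting ideals.
\end{prop}
\begin{proof}
Write $\Lambda = \Lambda_J$, and let $\Gamma \supset \Lambda$ be the category
whose four entries are all $B$. Reducing every entry modulo $J$ gives
\[
\ov\Lambda = \begin{pmatrix} A/J & 0 \\ B/J & B/J \end{pmatrix}, \qquad
\ov\Gamma = \begin{pmatrix} B/J & B/J \\ B/J & B/J \end{pmatrix}.
\]
Let $K(\Lambda,J)$ and $K(\Gamma,J)$ be the homotopy fibers of
$K(\Lambda) \to K(\ov\Lambda)$ and $K(\Gamma) \to K(\ov\Gamma)$. The
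inclusions of the object $1$ (on the left) and of the object $2$ (on the
right) give a commutative diagram
\[
\xymatrix{
K(A,J) \ar[r]^{\alpha} \ar[d] & K(\Lambda,J) \ar[d]^{\gamma} &
K(B,J) \ar[l]_{\beta} \ar@{=}[d] \\
K(B,J) \ar[r]^{\simeq} & K(\Gamma,J) & K(B,J). \ar[l]_{\simeq}
}
\]
The bottom arrows are equivalences because the two objects are isomorphic,
both in $\Gamma$ and in $\ov\Gamma$.

We first kill the object $2$. The complex
\[
Q'(\Lambda) =
\left(\cdots \to J \otimes B \otimes B \to J \otimes B \to A\right)
\]
is the bar resolution of the right $B$-module $J$, followed by the inclusion
$J \subset A$. So its only homology is $A/J$, in degree zero. Since
$\ov\Lambda$ has a zero entry off the diagonal, $Q'(\ov\Lambda) = A/J$. Thus
$Q'(\Lambda) \to Q'(\ov\Lambda)$ is a quasi-isomorphism, and the second
sequence of Theorem~\ref{thm:loc}, applied to $\Lambda \to \ov\Lambda$, shows
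that $\beta$ is an equivalence. Hence so is $\gamma$. The left square now
identifies $K(A,B,J)$ with the homotopy fiber of $\alpha$.

We next kill the object $1$. The map $Q(\Lambda) \to Q(\ov\Lambda)$ is the
projection $C(J) \to B/J = H_0(C(J))$. The first sequence of
Theorem~\ref{thm:loc} therefore gives a fiber sequence
\[
K(A,J) \xrightarrow{\alpha} K(\Lambda,J) \to F(C(J)).
\]
Hence $K(A,B,J) \simeq \Omega F(C(J))$. All the categories and functors used
are natural in $J$, and so is this equivalence.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:chain}:}
Take $D$ as in Proposition~\ref{prop:D}. By Proposition~\ref{prop:double},
the map $K_i(A,B,J_1) \to K_i(A,B,J_{m+1})$ is the composite
\[
\pi_{i+1}F(C(J_1)) \to \pi_{i+1}F(D) \to \pi_{i+1}F(C(J_{m+1})).
\]
For $i \le m$, the middle group is zero by Theorem~\ref{thm:conn}.
\hfill$\square$

\medskip
\noindent
{\bf Proof of Theorem~\ref{thm:main}:}
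Suppose first that $X = \Spec A$. Then $\ov X = \Spec B$ with $A \subset B$
finite, and $Y$ is defined by a conducting ideal $I$. Put $m = \max(i,0)$,
take $c_1,\dots,c_m$ from Lemma~\ref{lem:AR}, and let $c$ be their sum. For
any $n \ge 1$, the ideals
\[
J_p = I^{\,n + c_p + \cdots + c_m} \quad (1 \le p \le m),
\qquad J_{m+1} = I^n
\]
satisfy \eqref{eqn:hyp}, and $J_1 = I^{n+c}$. So Theorem~\ref{thm:chain}
applies.

In general, we use induction on the number $r$ of affine open sets needed to
cover $X$, treating all $i$ at once. For $r > 1$, write $X = U \cup V$, where
$V$ is affine and $U$ is a union of $r-1$ affine open sets. Since $X$ is
separated, $U \cap V$ is also a union of $r-1$ affine open sets. For
$W \subset X$ open, put
\[
G^n_i(W) = K_i(W, f^{-1}(W), nY \cap W).
\]
The Mayer-Vietoris theorem for open covers (\cite{TT}, Theorem~8.1), applied
to $X$, $\ov X$, $nY$ and $nY \times_X \ov X$, gives exact sequences
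\[
G^n_{i+1}(U \cap V) \to G^n_i(X) \to G^n_i(U) \oplus G^n_i(V),
\]
compatible as $n$ varies. By induction, there are constants $c'$ and $c''$
such that lowering the upper index by $c'$ is zero on the left term, and
lowering it by $c''$ is zero on the right term. The image in $G^{n+c'}_i(X)$
of any element of $G^{n+c'+c''}_i(X)$ therefore comes from
$G^{n+c'}_{i+1}(U \cap V)$, and so it maps to zero in $G^n_i(X)$. Thus
$c = c'+c''$ works for $X$.

For $n > c$, the map $G^n_i(X) \to G^1_i(X)$ factors through the zero map
$G^{1+c}_i(X) \to G^1_i(X)$. This gives the last assertion.
\hfill$\square$

\medskip
\noindent
{\bf Proof of Corollary~\ref{cor:divisor}:}
We apply Theorem~\ref{thm:chain} to the chain
$I^{n+i} \subset \cdots \subset I^n$. It is enough to show that
$\Tor^A_p(B,A/I^{s+1}) \to \Tor^A_p(B,A/I^s)$ is zero for all $p, s \ge 1$,
and for this we may assume that $A$ is local. Then $B$ is semi-local, so
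$I = tB$ for some $t \in I \subset A$ which is a non-zero divisor in $B$. As
$I^{s+1} = t^sI \subset t^sA \subset I^s$, the map factors through
$\Tor^A_p(B,A/t^sA) = 0$.
\hfill$\square$

\end{document}
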